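\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[A short proof of the entropy formula of folding type]
{A short proof of the entropy formula of folding type for $C^{1+\alpha}$ maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inverse SRB measure, folding entropy, subordinate partition, critical points}
\thanks{2020 {\it Mathematics Subject Classification}. 37C40, 37D25, 37A35}

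\begin{abstract}
For a $C^{1+\alpha}$ map, Liao and Wang characterized the inverse SRB measures with
$\log|\det Df|$ integrable by the entropy formula of folding type together with a condition
on the Jacobian series. We give a short proof of their theorem, allowing critical points,
zero exponents and non-ergodic measures. A single subexponential sequence of radii yields the
stable manifolds, an explicit partition subordinate to them, and the fact that such partitions
carry all the entropy. No holonomy estimate, Lyapunov metric or inverse limit is needed, and
neither is the folding-type Ruelle inequality.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C^{1+\alpha}$ map $f$ of a closed $\dd$-dimensional Riemannian manifold $M$,
preserving a Borel probability measure $\mu$, with Lyapunov exponents
$\lambda_1(x)\le\dots\le\lambda_\dd(x)$. By Ruelle's inequality \cite{Ruelle78}, the entropy
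$h_\mu(f)$ is at most the mean sum of the positive exponents. For $C^2$ diffeomorphisms,
equality singles out the SRB measures \cite{LS,Led,LY}.

When $f$ is not invertible, following an orbit backwards also requires a choice of preimage.
Ruelle \cite{Ruelle96} measured this choice by the folding entropy
$F_\mu(f)=H_\mu(\epsilon|f^{-1}\epsilon)$, where $\epsilon$ is the partition into points. The
backward counterpart of Pesin's formula is then the {\it entropy formula of folding type}
\begin{equation}\label{formula}
h_\mu(f)=F_\mu(f)-\int\sum\nolimits_{\lambda_i(x)<0}\lambda_i(x)\,d\mu(x).
\end{equation}
The inequality ``$\le$'' was proved in \cite{Liu03,LW18}. Liu \cite{Liu08} related equality to
absolute continuity along stable manifolds for $C^2$ maps whose critical set
$\Sigma_f=\{\det Df=0\}$ is empty. Liao and Wang \cite{LW} obtained a characterization for all
$C^{1+\alpha}$ maps under the assumption
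\begin{equation}\label{integrable}
\log|\det Df|\in L^1(\mu),
\end{equation}
which is in force from now on. The purpose of this paper is to give a simpler proof of their result.

We write $x_n=f^nx$ and $y_n=f^ny$. The stable manifold of $x$ is
\[
W^s(x)=\Big\{y:\ y_n\notin\Sigma_f\text{ for all }n\ge0,\quad
\limsup_{n\to\infty}\frac1n\log d(x_n,y_n)<0\Big\},
\]
and $\lambda^s_x$ is its Riemannian volume (see Lemma \ref{stable} and Remark \ref{dimzero}).
Functions are Borel, and a measurable partition $\xi$ is a join of countably many finite Borel
partitions. Its conditional measures are denoted by $\mu^\xi_x$.

\begin{Def}
A measurable partition $\xi$ is {\it increasing} if $f(\xi(x))\subset\xi(fx)$ for $\mu$-a.e.\ $x$.
It is {\it subordinate} if, for $\mu$-a.e.\ $x$, the set $\xi(x)$ is contained in $W^s(x)$ and is a
neighborhood of $x$ there. We call $\mu$ {\it inverse SRB} if $\mu^\xi_x\ll\lambda^s_x$ almost
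everywhere for every subordinate $\xi$.
\end{Def}

Since $\mu(\Sigma_f)=0$, the conditional measures of $\mu$ on the fibers of $f$ are atomic. A
{\it version of the Jacobian} $d(\mu\circ f)/d\mu$ is a function $J_f:M\to(0,\infty]$ with
$1/J_f(z)=\mu_z^{f^{-1}\epsilon}(\{z\})$ for $\mu$-a.e.\ $z$; see \cite[Lemma 10.5]{Parry}. Thus
$F_\mu(f)=\int\log J_f\,d\mu$. The condition introduced in \cite{LW} is the following.

\medskip
\noindent(H)$''$ There are an increasing subordinate partition $\xi$, a version $J_f$ of the
Jacobian and a $\mu$-a.e.\ positive function $\psi:M\to[0,\infty)$ with the following properties
for $\mu$-a.e.\ $x$. At $\lambda^s_x$-a.e.\ $y\in\xi(x)$ one has
\begin{equation}\label{sumone}
\sum\nolimits_{z\in f^{-1}y\setminus\Sigma_f}\frac1{J_f(z)}=1,
\end{equation}
and the Jacobian series
\[
\Theta(x,y)=\lim_{n\to\infty}\frac{\psi(y_{n+1})}{\psi(x_{n+1})}\prod_{k=0}^n\frac{J_f(x_k)}{J_f(y_k)}
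\]
exists. Furthermore,
\begin{equation}\label{mass}
0<\int_{\xi(x)}\Theta(x,y)\,d\lambda^s_x(y)<\infty.
\end{equation}

\begin{Rmk}\label{positive}
Only the upper bound in \eqref{mass} is displayed in \cite{LW}. The lower bound is implicit there,
since the proof normalizes a density that has $\Theta$ as a factor. Section \ref{example} shows that
the theorem would be false without it.
\end{Rmk}

\begin{Thm}[Liao--Wang]\label{main}
Let $f$ be a $C^{1+\alpha}$ map of a closed Riemannian manifold, and let $\mu$ be an invariant Borel
probability measure satisfying \eqref{integrable}. Then $\mu$ is inverse SRB if and only if both
\eqref{formula} and {\rm(H)$''$} hold.
\end{Thm}

The deepest ingredient is the identity $h_\mu(f)=H_\mu(\zeta|f^{-1}\zeta)$ for increasing
subordinate partitions $\zeta$. In \cite{LW} it is obtained by indicating how to adapt the
transverse estimates of \cite{LY,Liu08} on the inverse limit, using Brown's theorem \cite{Brown}
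that the stable holonomies involved are Lipschitz. The proof below simplifies three steps.

(i) The identity is proved in full (Proposition \ref{entropy}). We reveal the {\it endpoint} of an
orbit segment of length $m$ with precision $e^{-o(m)}$. This costs entropy $o(m)$, and it controls
the neutral directions along the whole segment. Compactness then takes the place of holonomy.

(ii) The subordinate partition is given by a formula, $\eta=\bigvee_{n\ge0}f^{-n}\cC_n$, where the
$\cC_n$ are slowly shrinking grids. Neither Pesin blocks with continuous families of leaves nor
an ergodic decomposition is required.

(iii) Sufficiency takes a single convexity argument, carried out on $M$ itself.

Apart from basic measure and entropy theory \cite{Rokhlin,Parry}, the proof uses the theorems of
Oseledets, Hadamard--Perron and Shannon--McMillan--Breiman, each stated where it is needed. It
uses no result of \cite{LW} or \cite{LW18}.

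Several ideas are borrowed. The charts come from Lyapunov's reduction of a regular linear system to
constant coefficients (see \cite{BP} for regularity theory). Balls that shrink faster than Pesin
charts are used by Ben Ovadia and Rodriguez Hertz \cite{BR}. The form of $\eta$ recalls the
construction of Rokhlin and Sinai \cite{RS}, its boundaries are handled by a Borel--Cantelli
argument as in \cite{LS}, and the return time partition is Ma\~n\'e's \cite{Mane}. The density
computation of Section \ref{nec} and the convexity argument of Section \ref{suf} follow the scheme
of \cite{LS,Led,LY,Liu08,LW}. The closest work to (i) is that of Tong \cite{Tong}, who proves the
corresponding identity for $C^1$ diffeomorphisms with a dominated splitting. That proof also
conditions on fine cells and compares with a coarser conditioning, and it avoids Lipschitz holonomy.
Its cells are defined in coordinates transverse to the leaves, by means of fake foliations with
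H\"older holonomies. Ours are ordinary cubes.

Section \ref{pesin} treats stable manifolds, partitions and entropy. Sections \ref{nec} and \ref{suf}
prove the two implications of Theorem \ref{main}. Section \ref{example} justifies Remark
\ref{positive} and plays no part in the proof.

\section{Pesin theory with one sequence of radii}\label{pesin}

\subsection{Charts and stable manifolds}
For every $y\in M$, let $E^s(y)$ be the space of $v\in T_yM$ for which $\|D_yf^nv\|$ decays
exponentially. Put $D^s(y)=|\det(D_yf|_{E^s(y)})|$, with $D^s(y)=1$ if $E^s(y)=\{0\}$.

The one-sided Oseledets theorem \cite{Oseledets} provides, for $\mu$-a.e.\ $x$, a basis
$e_1,\dots,e_\dd$ of $T_xM$, measurable in $x$, such that
\[
\frac1n\log\|D_xf^ne_i\|\to\lambda_i,\qquad \frac1n\log|\det D_xf^n|\to\sum\nolimits_i\lambda_i .
\]
The exponents $\lambda_i=\lambda_i(x)$ are finite by \eqref{integrable} and Birkhoff's theorem. Let
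$s$ be the number of negative ones. Write $v=(v',v'')\in\R^s\times\R^{\dd-s}$, and use the maximum
$|v|$ of the Euclidean norms of $v'$ and $v''$. Let $C_n:\R^\dd\to T_{x_n}M$ send the $i$th standard
vector to $e^{-n\lambda_i}D_xf^ne_i$. Then
\begin{equation}\label{reduction}
D_{x_n}f=C_{n+1}\Lambda C_n^{-1},\qquad\Lambda=\operatorname{diag}(e^{\lambda_1},\dots,e^{\lambda_\dd}).
\end{equation}
The columns and the determinant of $C_n$ have size $e^{o(n)}$, so by Cramer's rule
\[
b_n(x):=\max_{k\le n+1}\log\max\{\|C_k\|,\|C_k^{-1}\|\}=o(n).
\]
In particular $E^s(x_n)=C_n\R^s$, and $\frac1n\sum_{k<n}\log D^s(x_k)\to\sum_{i\le s}\lambda_i$. If
$L\ge1$ is a Lipschitz constant of $f$, then $L^{-\dd}|\det Df|\le D^s\le L^\dd$. Hence
$\log D^s\in L^1(\mu)$, and
\begin{equation}\label{exponents}
\int\log D^s\,d\mu=\int\sum\nolimits_{\lambda_i(x)<0}\lambda_i(x)\,d\mu(x).
\end{equation}

We now dominate the errors $b_n(x)$ by one sequence. Choose $n_1<n_2<\cdots$ with
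$\mu\{b_n>n/j^2\text{ for some }n\ge n_j\}<2^{-j}$. Put $a_n=n/j$ for $n_j\le n<n_{j+1}$, put $a_n=0$
for $n<n_1$, and let $r_n=\exp(-\sqrt n-\max_{k\le n}a_k)$. The radii $r_n\le1$ decrease, and
\begin{equation}\label{radii}
r_n=e^{-o(n)},\qquad\sum_nr_n^\beta<\infty\ \text{ for all }\beta>0,\qquad
e^{b_n(x)}=r_n^{-o(1)}\ \text{ for a.e. }x,
\end{equation}
the last by the Borel--Cantelli lemma. By \eqref{reduction}, both $|\det D_{x_n}f|$ and $D^s(x_n)$ are
at least $r_n^{o(1)}$. Define the compact sets
\[
B_m(x,\gamma)=\{y:\ d(x_k,y_k)\le\gamma r_k\text{ for }0\le k\le m\},\qquad
B_\infty(x,\gamma)=\bigcap\nolimits_mB_m(x,\gamma).
\]

\begin{Lem}\label{stable}
For $\mu$-a.e.\ $x$, the following hold for all sufficiently large $K$.
\begin{itemize}
\item[(i)] If $y\in B_m(x,1)$ and $K\le k\le m$, then
\[
d(x_k,y_k)\le\max\{e^{-k/K},\ r_m^{-1/2}d(x_m,y_m)\}.
\]
In particular, $d(x_k,y_k)\le e^{-k/K}$ for $y\in B_\infty(x,1)$ and $k\ge K$.
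\item[(ii)] $W^s(x)$ is a second countable, injectively immersed $C^1$ submanifold with
$T_yW^s(x)=E^s(y)$. The sets $B_\infty(x,\gamma)$, for small $\gamma>0$, form a basis of
neighborhoods of $x$ in $W^s(x)$.
\item[(iii)] The bound $|\log D^s(y_k)-\log D^s(x_k)|\le r_k^{\alpha^2/4}$ holds for
$y\in B_\infty(x,1)$ and $k\ge K$. For each $y\in W^s(x)$ it holds for all large $k$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\Phi_n=\exp_{x_n}\circ\,C_n$ and $\varepsilon_n=r_n^{\alpha/3}$. For large $n$ the map
$\Phi_{n+1}^{-1}\circ f\circ\Phi_n$ is defined on $\{|v|\le2r_n^{1/2}\}$, where its derivative differs
from $\Lambda$ by $O(e^{3b_n}r_n^{\alpha/2})=o(\varepsilon_n)$. Cutting off the nonlinear part gives
$C^1$ maps $F_n:\R^\dd\to\R^\dd$, $n\ge n_0$, that agree with it on $\{|v|\le r_n^{1/2}\}$ and satisfy
\[
F_n(0)=0,\qquad\|F_n-\Lambda\|_{C^1}\le\varepsilon_n .
\]
Fix $\theta$ with $\|\Lambda|_{\R^s}\|<\theta<1$. Increase $n_0$ so that
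$\sum_{n\ge n_0}\varepsilon_n\le\frac12$ and, for $n\ge n_0$, the map $F_n$ is a diffeomorphism,
$\|\Lambda|_{\R^s}\|+\varepsilon_n\le\theta\le1-\varepsilon_n$, and $e^{b_n}r_n<r_n^{1/2}$. The closed
$r_n$-ball about $x_n$ then misses $\Sigma_f$, and $F_n$ represents $f$ on it.

Suppose that $n\ge n_0$ and $|w_{k+1}-\Lambda w_k|\le\varepsilon_k|w_k|$ for $k\ge n$. This is the case
for the difference of two orbits of $(F_k)$, and for the iterates of a tangent vector. Then
\begin{equation}\label{step}
|w'_{k+1}|\le\theta|w_k|,\qquad|w''_{k+1}|\ge|w''_k|-\varepsilon_k|w_k|.
\end{equation}
So once the inequality $|w''_k|\ge|w'_k|$ holds, it holds at all later times. Consequently
\begin{equation}\label{cone}
\begin{aligned}
|w''_k|\ge|w'_k|&\ \Longrightarrow\ |w_k|\le2|w_m|\ \text{ for all }m\ge k,\\
|w''_k|<|w'_k|&\ \Longrightarrow\ |w_k|\le\theta^{k-n}|w_n|.
\end{aligned}
\end{equation}

(i) Apply \eqref{cone} to $w_k=\Phi_k^{-1}y_k$, $n_0\le k\le m$. It gives
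\[
d(x_k,y_k)\le\max\{e^{b_k}\theta^{k-n_0},\ 2e^{2b_m}d(x_m,y_m)\},
\]
and \eqref{radii} yields the first assertion. Let $m\to\infty$ for the second.

(ii) The Hadamard--Perron theorem \cite[Theorem 6.2.8]{KH} says that if maps $F_n$ fix $0$ and
$\sup_n\|F_n-\Lambda\|_{C^1}$ is small enough, then there are $C^1$ graphs $\Gamma_n\ni0$ over $\R^s$,
of slope less than $1$, with $F_n\Gamma_n=\Gamma_{n+1}$. (This is trivial for $s=0$ or $s=\dd$.) It
applies once $n_0$ is large. By \eqref{cone}, orbits on the graphs and vectors tangent to them
contract by the factor $\theta$ at each step. No other orbit tends to $0$, as one sees by subtracting
the orbit on the graphs with the same initial $v'$ and using the first line of \eqref{cone}. For the
same reason, the iterates of a non-tangent vector based on $\Gamma_n$ do not tend to $0$.

For $n\ge n_0$ let $V_n=\{z:\ d(f^{k-n}z,x_k)<r_k\text{ for all }k\ge n\}$. In the chart $\Phi_n$, this
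is the set of $v_n$ whose orbit $(v_k)$ satisfies $\|C_kv_k\|<r_k$ for all $k\ge n$. Such orbits tend
to $0$, so the set lies in $\Gamma_n$. It is open in $\Gamma_n$, because
\begin{equation}\label{uniform}
\|C_kv_k\|/r_k\to0\ \text{ exponentially fast, locally uniformly in }v_n\in\Gamma_n.
\end{equation}
Thus $V_n$ is an embedded $s$-dimensional submanifold tangent to $E^s$, and so is
$W_n=f^{-n}V_n\setminus\Sigma_{f^n}$. The $W_n$ increase, hence each is open in the next. Their union
is $W^s(x)$, by \eqref{uniform} and $r_k=e^{-o(k)}$. For small $\gamma$, the set $B_\infty(x,\gamma)$
lies in $W_{n_0}$ and within distance $\gamma$ of $x$. By \eqref{uniform} it is a neighborhood of $x$ in
$W_{n_0}$.

(iii) For $w_k$ tangent to $\Gamma_k$, summing the second inequality of \eqref{step} gives
\[
|w_k''|\le\sum\nolimits_{j\ge k}\varepsilon_j|w_j|\le\varepsilon_k|w_k|/(1-\theta).
\]
Hence, for $z\in V_k$, the spaces $E^s(z)$ and $E^s(x_k)$ are at distance
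$O(r_k+e^{2b_k}\varepsilon_k)$ in the Grassmann bundle. The determinant of $Df$ along an $s$-plane is,
in absolute value, an $\alpha$-H\"older function on this bundle. Since $D^s(x_k)\ge r_k^{o(1)}$, we get
$|D^s(z)/D^s(x_k)-1|\le r_k^{\alpha^2/3-o(1)}$ uniformly on $V_k$. In both cases of (iii) we have
$y_k\in V_k$ for large $k$, and by (i) this is uniform in $y\in B_\infty(x,1)$.
\end{proof}

These constructions are measurable in $x$. By (iii) and \eqref{radii}, the product
\[
\Pi(x,y)=\prod_{k\ge0}\frac{D^s(y_k)}{D^s(x_k)}
\]
is positive and finite for all $y\in W^s(x)$. The map $f$ is a local diffeomorphism from
$W^s(x)=f^{-1}W^s(fx)\setminus\Sigma_f$ to $W^s(fx)$. So it pulls null sets back to null sets, and for
$\varphi\ge0$,
\begin{equation}\label{area}
\int\varphi\,D^s\,d\lambda^s_x=\int\sum\nolimits_{z\in f^{-1}y\setminus\Sigma_f}\varphi(z)\,d\lambda^s_{fx}(y).
\end{equation}
Finally, for any measurable family of probabilities $\nu_x$ on $W^s(x)$, dominated convergence gives
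\begin{equation}\label{contract}
\iint|\varphi(x_n)-\varphi(y_n)|\,d\nu_x(y)\,d\mu(x)\to0\qquad\text{for all }\varphi\in C(M).
\end{equation}

\subsection{Subordinate partitions from grids}

\begin{Lem}\label{partition}
There is an increasing subordinate partition $\eta$ such that for $\mu$-a.e.\ $x$:
\begin{itemize}
\item[(a)] every point of $\eta(x)$ has a preimage outside $\Sigma_f$;
\item[(b)] $\Pi(x,\cdot)$ is bounded away from $0$ and $\infty$ on $\eta(x)$;
\item[(c)] every $y\in W^s(x)$ satisfies $y_n\in\eta(x_n)$ for all large $n$.
\end{itemize}
\end{Lem}

\begin{proof}
The set $U=f(M\setminus\Sigma_f)\setminus\Sigma_f$ is open and has full measure. Embed $M$ in some
$\R^{p-1}$, and define $\iota:U\to\R^p$ by $\iota(y)=(y,\log|\det D_yf|)$. Choose non-increasing powers
of two $\delta_n\le1$, comparable to $r_n$, such that points of $M$ in a common cube of side $\delta_n$
are within distance $r_n$.

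Translate the dyadic grids of side $\delta_n$ in $\R^p$ by one uniformly random vector $t\in[0,1]^p$. A
given point is within $\delta_n/n^2$ of a face of the $n$th grid with probability at most $2p/n^2$. By
the Borel--Cantelli lemma and Fubini's theorem we can fix $t$ so that, for $\mu$-a.e.\ $x$, the point
$\iota(x_n)$ is never on a face of the $n$th grid, and is at least $\delta_n/n^2$ away from the faces
for large $n$. Let $\cC_n$ consist of $M\setminus U$ and the $\iota$-preimages of the half-open cubes of
the $n$th grid. Set
\[
\eta=\bigvee\nolimits_{n\ge0}f^{-n}\cC_n .
\]
This partition is measurable. It is increasing because $\cC_{n+1}$ refines $\cC_n$.

Let $x$ be typical. The orbit of any $y\in\eta(x)$ stays in $U$, which gives (a). Also
$\eta(x)\subset B_\infty(x,1)$, so $\eta(x)\subset W^s(x)$ by Lemma \ref{stable}(i). The last coordinate
of $\iota$ ensures $|\det D_{y_k}f|\ge e^{-1}|\det D_{x_k}f|$ for $y\in\eta(x)$. So each factor of
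$\Pi(x,\cdot)$ is bounded away from $0$ and $\infty$ on $\eta(x)$, and Lemma \ref{stable}(iii) controls
the tail. This proves (b).

Now let $y\in W^s(x)$, so that $y_k\in U$ for $k\ge1$. Since $|\det Df|$ is H\"older and
$|\det D_{x_k}f|\ge e^{-o(k)}$, the distance from $\iota(y_k)$ to $\iota(x_k)$ decays exponentially. As
$\delta_k/k^2=e^{-o(k)}$, we obtain $y_k\in\cC_k(x_k)$ for all $k\ge k_1$, say. This gives (c), because
$\cC_k$ refines $\cC_{k-n}$. By Lemma \ref{stable}(i) and (ii), one $k_1$ serves for all $y$ near $x$
in $W^s(x)$. For $k<k_1$, the point $x_k$ is interior to $\cC_k(x_k)$. Hence $\eta(x)$ is a neighborhood
of $x$ in $W^s(x)$.
\end{proof}

\begin{Rmk}\label{onepartition}
It suffices to test the inverse SRB property on one subordinate partition. Indeed, if $\xi$ and $\xi'$
are subordinate, so is $\xi\vee\xi'$. Its typical elements have positive leaf volume, and a leaf contains
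only countably many disjoint sets of positive volume. So $\mu^\xi_x$ is a countable convex combination of
conditional measures of $\xi\vee\xi'$. Absolute continuity for $\xi$ is therefore equivalent to absolute
continuity for $\xi\vee\xi'$, and the same applies to $\xi'$.
\end{Rmk}

\begin{Rmk}\label{dimzero}
When $s=0$ we have $V_n=\{x_n\}$, so $W^s(x)$ is countable and $\lambda^s_x$ is counting measure. In this
case \cite{LW} puts $W^s(x)=\{x\}$ instead. Our proof covers that convention too. A partition subordinate
in that sense is subordinate in ours, absolute continuity is automatic where $s=0$, and Lemma
\ref{partition} remains true if $\eta$ is cut into points on the Borel set $\{y:E^s(y)=\{0\}\}$.
\end{Rmk}

\subsection{The entropy of subordinate partitions}
We write $H=H_\mu$ and $\cP^m=\bigvee_{k<m}f^{-k}\cP$. The Shannon--McMillan--Breiman theorem
\cite{Parry} states that, for a countable partition $\cP$ of finite entropy,
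$-\frac1m\log\mu(\cP^m(x))$ converges in $L^1(\mu)$ to an invariant function $h_\cP(x)$ with integral
$h_\mu(f,\cP)$. Recall also that $h_\mu(f)<\infty$, since $f$ is Lipschitz.

\begin{Prop}\label{entropy}
Every increasing subordinate partition $\zeta$ satisfies $H(\zeta|f^{-1}\zeta)=h_\mu(f)$.
\end{Prop}

\begin{proof}
Let finite partitions $\cZ_j$ increase to $\zeta$. Since $f^{-1}\zeta$ refines
$\bigvee_{i\ge1}f^{-i}\cZ_j$, we have $H(\cZ_j|f^{-1}\zeta)\le h_\mu(f,\cZ_j)$. This proves ``$\le$'',
for any increasing partition. We prove ``$\ge$'' in four steps.

\smallskip
{\it Step 1: a return time partition.}
Fix a finite partition $\cA$. By Lemma \ref{stable} and Lusin's theorem, there are a compact set $A$ of
measure as close to $1$ as we wish, an integer $K\ge1$ and a number $\gamma\in(0,1)$ such that
\begin{itemize}
\item[-] every $x\in A$ satisfies Lemma \ref{stable}(i) with this $K$, and
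$B_\infty(x,\gamma)\subset\zeta(x)$;
\item[-] each $\cZ_j$ cuts $A$ into compact sets.
\end{itemize}
(For fixed $K$ and $\gamma$, the first condition defines a coanalytic, hence $\mu$-measurable, set.)
Choose an integer $R\ge2K$ with $e^{-k/(2K)}\le\gamma r_k$ for all $k\ge R$.

Let $\tau$ be the first return time on $A$. Cut each set $\{\tau=n\}$ into at most $e^{cn}$ pieces of
diameter at most $\gamma r_{Rn}L^{-Rn}$, with $c$ independent of $n$. Let $\cP$ be the join of $\cA$ with
the partition formed by these pieces, the null set $\{\tau=\infty\}$, and $A^c$. By Kac's lemma,
$\int_A\tau\,d\mu\le1$. An integrable function with values in $\mathbb N$ has finite entropy, and the
cutting adds at most $c\int_A\tau\,d\mu$. So $H(\cP)<\infty$.

\smallskip
{\it Step 2: the endpoint controls the segment.}
We claim that if $x\in A$ returns to $A$ infinitely often, then
\begin{equation}\label{claim}
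y\in\cP^m(x)\ \text{ and }\ d(x_m,y_m)\le\gamma r_m^2\quad\Longrightarrow\quad y\in B_m(x,\gamma).
\end{equation}
We use induction on $m$, the case $m=0$ being clear. Let $m\ge1$ and $\tau=\tau(x)$. As $y\in\cP(x)$, the
Lipschitz bound gives $d(x_k,y_k)\le\gamma r_k$ for $k\le R\tau$. It remains to treat $R\tau<k\le m$. In
that case the induction hypothesis gives $y_\tau\in B_{m-\tau}(x_\tau,\gamma)$, and we have
$k-\tau\ge k/2\ge K$. Lemma \ref{stable}(i) at $x_\tau\in A$ yields
\[
d(x_k,y_k)\le\max\{e^{-k/(2K)},\ \gamma r_m^2r_{m-\tau}^{-1/2}\}\le\gamma r_k,
\]
which proves \eqref{claim}.

\smallskip
{\it Step 3: the endpoint costs no entropy.}
Dyadic cubes provide finite partitions $\cQ_m$ of $M$, each refining the previous one, with diameter at
most $\gamma r_m^2$ and with $e^{o(m)}$ elements. Put
\[
\cG_m=\cP^m\vee f^{-m}\cQ_m,\qquad u_m=H(\cP^m|f^{-m}\cQ_m).
\]
Then $u_m/m\to h_\mu(f,\cP)$. For each $N\ge1$, the chain rule gives
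\[
u_{m+N}\le H(\cP^N\vee f^{-N}\cP^m\,|\,f^{-m-N}\cQ_m)=u_m+H(\cP^N|f^{-N}\cG_m),
\]
and therefore
\begin{equation}\label{cost}
Nh_\mu(f,\cP)\le\limsup_{m\to\infty}H(\cP^N|f^{-N}\cG_m).
\end{equation}

\smallskip
{\it Step 4: comparison with $\zeta$.}
Fix $j$. The compact sets
\[
\{(x,y)\in A\times A:\ y\in B_m(x,\gamma),\ \cZ_j(x)\ne\cZ_j(y)\}
\]
decrease with $m$. Their intersection is empty, because $B_\infty(x,\gamma)\subset\zeta(x)$ on $A$. So they
are empty for large $m$. By \eqref{claim}, $\cG_m$ then refines, mod $0$, the partition formed by $A^c$ and
the sets $A\cap Z$, $Z\in\cZ_j$. Consider the conditional entropy of $\cP^N$ given the $f^N$-preimage of this
partition. The elements inside $f^{-N}A$ contribute at most
\[
H\big(\cP^N\,|\,f^{-N}(\cZ_j\vee\{A,A^c\})\big)\le H(\cP^N|f^{-N}\cZ_j).
\]
The element $f^{-N}A^c$ contributes at most
\[
I_N:=-\int_{f^{-N}A^c}\log\mu(\cP^N(x))\,d\mu(x),
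\]
by the inequality $-\sum p_i\log p_i\le-\sum p_i\log q_i$ for probability vectors. Insert these bounds in
\eqref{cost} and let $j\to\infty$. Since $H(\zeta|f^{-N}\zeta)=NH(\zeta|f^{-1}\zeta)$, we find
\begin{equation}\label{three}
\begin{aligned}
Nh_\mu(f,\cP)&\le H(\cP^N|f^{-N}\zeta)+I_N\\
&\le NH(\zeta|f^{-1}\zeta)+H(\cP^N|\zeta)+I_N .
\end{aligned}
\end{equation}

For $\nu_x=\mu^\zeta_x$, the double integral in \eqref{contract} is at most $2\|\varphi\|_{L^1(\mu)}$, so
\eqref{contract} extends by density to indicator functions. Thus $\mu^\zeta_x(f^{-n}P)-1_P(x_n)\to0$ in
$L^1(\mu)$ for each $P\in\cP$. With $\phi(t)=-t\log t$, each term of
\[
H(f^{-n}\cP|\zeta)=\sum\nolimits_{P\in\cP}\int\phi\big(\mu^\zeta_x(f^{-n}P)\big)\,d\mu(x)
\]
therefore tends to $0$, and by concavity it is at most $\phi(\mu(P))$. Hence the sum tends to $0$, and
$H(\cP^N|\zeta)=o(N)$. The Shannon--McMillan--Breiman theorem gives $I_N/N\to\int_{A^c}h_\cP\,d\mu$. Dividing
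\eqref{three} by $N$, we conclude that
\[
H(\zeta|f^{-1}\zeta)\ge\int_Ah_\cP\,d\mu\ge\int_Ah_\cA\,d\mu .
\]
Let $\mu(A)\to1$, and then take the supremum over $\cA$.
\end{proof}

We restate the result in the form used below. Given an increasing subordinate $\zeta$, put
\[
\hat\mu_x=\mu_x^{f^{-1}\zeta},\qquad q(x)=\hat\mu_x(\zeta(x)),\qquad g=D^s/J_f .
\]
Proposition \ref{entropy} says that $-\int\log q\,d\mu=h_\mu(f)<\infty$. In particular $q>0$ a.e., so
$\hat\mu_x$ is carried by countably many elements of $\zeta$. By invariance of $\mu$ and uniqueness of
conditional measures,
\begin{equation}\label{recursion}
f_*\hat\mu_x=\mu^\zeta_{fx},\qquad\hat\mu_x=\int\mu^\zeta_z\,d\hat\mu_x(z).
\end{equation}
The easy half of the proof, applied to $\epsilon$, gives $F_\mu(f)\le h_\mu(f)$. Hence $\log g\in L^1(\mu)$,
and by \eqref{exponents} {\it the entropy formula \eqref{formula} is equivalent to}
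\begin{equation}\label{short}
\int\log q\,d\mu=\int\log g\,d\mu .
\end{equation}
We shall also use a standard fact about coboundaries (cf.\ \cite{LS}).

\begin{Lem}\label{coboundary}
If $u$ is finite a.e.\ and $u\circ f-u$ is bounded below by an integrable function, then
$\int(u\circ f-u)\,d\mu=0$.
\end{Lem}

\begin{proof}
The Birkhoff averages $(u\circ f^n-u)/n$ converge a.e.\ to a function with the same integral as
$u\circ f-u$, possibly $+\infty$. They also converge to $0$ in measure.
\end{proof}

\section{Proof of Theorem \ref{main} -- necessity}\label{nec}

Let $\mu$ be inverse SRB, and take $\zeta=\eta$ from Lemma \ref{partition}. The Radon--Nikodym theorem with
parameters gives $\psi:M\to[0,\infty)$ with $\mu^\eta_x=\psi\lambda^s_x$ on $\eta(x)$ for a.e.\ $x$. Being a
density, $\psi$ is positive $\mu$-a.e. By \eqref{recursion}, $\hat\mu_x=q\psi\lambda^s_x$ on
$(f^{-1}\eta)(x)$. Put
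\[
w=q\psi/D^s\ \text{ on }M\setminus\Sigma_f,\qquad S(y)=\sum\nolimits_{z\in f^{-1}y\setminus\Sigma_f}w(z).
\]
For $\varphi\ge0$, formula \eqref{area} reads
\[
\int\varphi\,d\hat\mu_x=\int_{\eta(fx)}\sum\nolimits_{z\in f^{-1}y\setminus\Sigma_f}\varphi(z)w(z)\,d\lambda^s_{fx}(y).
\]
This has two consequences. First, $S=\psi$ at $\lambda^s_{fx}$-a.e.\ point of $\eta(fx)$, because
$f_*\hat\mu_x=\mu^\eta_{fx}$. Second, the conditional measures of $\hat\mu_x$ on the fibers of $f$ give mass
$w(z)/S(fz)$ to the point $z$. The same is then true of $\mu$, since $f^{-1}\epsilon$ refines $f^{-1}\eta$.

We may therefore define a version of the Jacobian by $1/J_f(z)=w(z)/S(fz)$ on the fibers with $0<S<\infty$.
The other fibers form a $\mu$-null set. On them we use the same formula with $w$ replaced by a positive
function having finite fiber sums. For instance, partition $M\setminus\Sigma_f$ into countably many Borel sets
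on which $f$ is injective, and take $2^{-i}$ on the $i$th set. On $\Sigma_f$ put $J_f=\infty$. Now
\eqref{sumone} holds at every point with a non-critical preimage, hence on $\eta(x)$ by Lemma \ref{partition}(a).

Whenever $S(fz)=\psi(fz)$ we have $\psi(fz)/J_f(z)=w(z)$, both sides being zero if $S(fz)=0$. Thus, for a.e.\ $x$,
\begin{equation}\label{cocycle}
g(z)\,\psi(fz)=q(z)\,\psi(z)\qquad\text{for }\lambda^s_x\text{-a.e. }z\in\eta(x).
\end{equation}
By absolute continuity, \eqref{cocycle} also holds $\mu$-a.e. Lemma \ref{coboundary} with $u=\log\psi$ gives
\eqref{short}, which is the entropy formula.

Next iterate \eqref{cocycle}, noting that $q(y_k)=q(x_k)$ for $y\in\eta(x)$. For $y=x$ and for
$\lambda^s_x$-a.e.\ $y\in\eta(x)$ we get
\[
\psi(y_{n+1})\prod_{k=0}^n\frac1{J_f(y_k)}=\psi(y)\prod_{k=0}^n\frac{q(x_k)}{D^s(y_k)} .
\]
Dividing by the identity for $x$ shows that the Jacobian series exists and equals
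\[
\Theta(x,y)=\frac{\psi(y)}{\psi(x)\,\Pi(x,y)} .
\]
Since $\int_{\eta(x)}\psi\,d\lambda^s_x=1$, Lemma \ref{partition}(b) gives \eqref{mass}. So (H)$''$ holds with
$\xi=\eta$. \qed

\section{Proof of Theorem \ref{main} -- sufficiency}\label{suf}

Assume \eqref{formula}, and let $\xi$, $J_f$, $\psi$ be as in (H)$''$. The partition $\zeta=\xi\vee\eta$ is
increasing and subordinate. We construct absolutely continuous probabilities $\nu_x$ on its elements and show
that they are the conditional measures of $\mu$. Throughout, $x$ ranges over a forward invariant set of full
measure.

\smallskip
{\it Step 1: the candidate measures.}
Put $G_n(y)=\psi(y_n)\prod_{k<n}g(y_k)$. For $\lambda^s_x$-a.e.\ $y\in\xi(x)$, the limit
\[
\Delta(x,y):=\lim_{n\to\infty}G_n(y)/G_n(x)
\]
exists and equals $\Theta(x,y)\Pi(x,y)<\infty$. Since $G_{n+1}=g\cdot G_n\circ f$, the limit exists at
$\lambda^s_x$-a.e.\ point $z$ of the larger set $(f^{-1}\xi)(x)$, and $g(x)\Delta(x,z)=g(z)\Delta(fx,fz)$. Let
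$m_x$ be the measure $\Delta(x,\cdot)\lambda^s_x$ on that set. By \eqref{area} and \eqref{sumone},
\begin{equation}\label{transfer}
g(x)\,m_x(f^{-1}B)=m_{fx}(B)\qquad\text{for Borel }B\subset\xi(fx).
\end{equation}

The number $\ell(x)=m_x(\zeta(x))$ is finite by \eqref{mass} and Lemma \ref{partition}(b). We check that it is
positive. By \eqref{transfer} we have $g(x)\ell(x)\le\ell(fx)$, so the set $\{\ell>0\}$ is invariant mod $0$. The
sets $Y_n=\xi(x)\cap f^{-n}(\zeta(x_n))$ cover $\xi(x)$ by Lemma \ref{partition}(c). By \eqref{mass}, one of them
has $m_x(Y_n)>0$. Applying \eqref{transfer} $n$ times gives
$\ell(x_n)\ge g(x)\cdots g(x_{n-1})\,m_x(Y_n)>0$. So almost every orbit meets $\{\ell>0\}$, and this set has full
measure.

Define the probability measures
\[
\nu_x=\frac1{\ell(x)}\,m_x|_{\zeta(x)},\qquad
\hat\nu_x=\frac{g(x)}{\ell(fx)}\,m_x|_{(f^{-1}\zeta)(x)} .
\]
By \eqref{transfer}, $f_*\hat\nu_x=\nu_{fx}$. If typical points $x$ and $x'$ lie in one element of $f^{-1}\zeta$,
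then $m_x$ and $m_{x'}$ are proportional. Indeed, pick $y$ at which both limits are finite and $\Delta(x,y)>0$.
Then $G_n(x)/G_n(x')$ converges to some $c<\infty$, so $m_{x'}=c\,m_x$, and $c>0$ because $\ell(x')>0$. Hence
$\nu_x$ depends only on $\zeta(x)$, and $\hat\nu_x$ depends only on $(f^{-1}\zeta)(x)$.

\smallskip
{\it Step 2: the weights agree.}
Let
\[
\tilde q(x)=\hat\nu_x(\zeta(x))=g(x)\ell(x)/\ell(fx)\le1 .
\]
Lemma \ref{coboundary} with $u=\log\ell$ gives $\int\log\tilde q\,d\mu=\int\log g\,d\mu$. By \eqref{short},
$\int\log(\tilde q/q)\,d\mu=0$. On the other hand,
\[
\int\frac{\tilde q}{q}\,d\hat\mu_x=\sum_{C\in\zeta:\ \hat\mu_x(C)>0}\hat\nu_x(C)\le1,
\]
so $\int(\tilde q/q-1)\,d\mu\le0$. As $\log t<t-1$ for $t\ne1$, it follows that $\tilde q=q$ a.e. The elements of
$\zeta$ charged by $\hat\mu_x$ thus have the same masses under $\hat\nu_x$, and these masses add up to $1$.
Therefore $\hat\nu_x=\int\nu_z\,d\hat\mu_x(z)$.

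\smallskip
{\it Step 3: the measures agree.}
Push the last identity forward by $f$ and subtract \eqref{recursion}:
\[
\nu_{fx}-\mu^\zeta_{fx}=\int f_*(\nu_z-\mu^\zeta_z)\,d\hat\mu_x(z).
\]
For $\varphi\in C(M)$, put $e(\varphi)=\int|\nu_x(\varphi)-\mu^\zeta_x(\varphi)|\,d\mu(x)$. The identity above and
the invariance of $\mu$ give $e(\varphi)\le e(\varphi\circ f)$. But $e(\varphi\circ f^n)\to0$, by
\eqref{contract} applied to both $\nu_x$ and $\mu_x^\zeta$. So $e(\varphi)=0$. Letting $\varphi$ run through a
countable dense set, we obtain $\mu^\zeta_x=\nu_x\ll\lambda^s_x$ a.e. By Remark \ref{onepartition}, $\mu$ is
inverse SRB. \qed

\section{An example}\label{example}

We show that the lower bound in \eqref{mass} cannot be dropped. On $M=\R/\Z\times\R/4\Z$ let
\[
f(u,v)=(6u,\ \sigma(v)+\chi(u)).
\]
Here $\sigma$ is a smooth circle diffeomorphism with $\sigma(v)=v/3$ on $[0,1]$, and $\chi$ is a smooth function
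equal to $0$, $1/3$, $\sqrt2/3$ on $[0,\frac16]$, $[\frac26,\frac36]$, $[\frac46,\frac56]$ respectively. Let $\beta$
be the law of a number whose base $6$ digits are independent and uniform in $\{0,2,4\}$. Let $\kappa$ be the law of
$T=\sum_{k\ge1}t_k3^{-k}$, with $t_k$ independent and uniform in $\{0,1,\sqrt2\}$. Then $\mu=\beta\times\kappa$ is
invariant, with exponents $-\log3$ and $\log6$. The system is a factor of the two-sided uniform $3$-shift and has
the one-sided shift as a factor, so $h_\mu(f)=\log3$. A preimage is determined by its first digit, so
$F_\mu(f)=H(t_1|T)$.

We use three known facts about $\kappa$. The formula of Feng and Hu \cite[Theorem 2.8]{FH} gives
$\dim\kappa=1-H(t_1|T)/\log3$. Hochman's theorem \cite[Theorem 1.1]{Hochman} gives $\dim\kappa=1$ unless the least
gap between the sums $\sum_{k\le n}t_k3^{-k}$ of distinct words decays superexponentially. Here that gap is at least
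a constant times $9^{-n}$, since $\sqrt2$ is a quadratic irrational. Finally, by Kenyon \cite{Kenyon}, the support
$X$ of $\kappa$ has Lebesgue measure zero.

By the first two facts $F_\mu(f)=0$, so \eqref{formula} holds. Each stable manifold lies in countably many vertical
circles. Hence $\R/\Z\times X$ has full $\mu$-measure and zero volume on every leaf, and $\mu$ is not inverse SRB.
Take $\psi$ to be the indicator function of this set. Starting from any version of the Jacobian given by the
conditional masses on fibers, put $J_f=6$ on the exceptional fibers, so that \eqref{sumone} holds everywhere. Then
$\Theta(x,\cdot)=0$ almost everywhere on $W^s(x)$, and every requirement of (H)$''$ is met with $\xi=\eta$, except
the lower bound in \eqref{mass}.

\end{document}
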